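# Sharp Trapping Bounds and the Memory Effect for Periodic Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circularly polarized periodic gravitational wave confines test particles as an ion trap does, with two frequencies known in closed form. We prove that, up to the threshold of escape, these two frequencies bound those of every periodic plane wave of zero mean with the same period and flux, whatever its waveform and polarization. The bounds are attained precisely when the strain follows a Kepler orbit. Such "Kepler waves" are exactly solvable for every eccentricity and amplitude. We also bound the memory of a wave train independently of its length, and give applications to Paul and Penning traps.

## I. Introduction

The *Memory Effect* is the lasting change that a gravitational wave leaves in the motion of test particles [1–3]. In a *periodic* wave the particles may instead remain bound [4]. Zhang, Cariglia, Duval, Elbistan, Gibbons and Horvathy [5] explained this through *ion traps* [6, 7]. The Paul Trap lifts to a Linearly Polarized Periodic (LPP) wave, and a modified Penning Trap is related to a Circularly Polarized Periodic (CPP) one. In a CPP wave of amplitude $A_0$ they found bounded motion for $A_0<2$, with frequencies $\sqrt{1\pm A_0/2}$ in the rotating frame.

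Later work treated other particular profiles: waves carrying angular momentum [8], conformally symmetric pulses [9], harmonic waves [10], Lukash waves [11] and elliptically polarized waves [12]. Bursts of arbitrary waveform were considered in [3]. For traps with non-sinusoidal drive, stability is usually computed one waveform at a time, see [13] and references therein.

In this paper we show that *the CPP solution controls all waveforms at once*. Our results are:

1. optimal upper and lower bounds on the frequencies of bound motion, eqn. (3.5);
2. the classification of the waves which attain them, and the exact solution of their geodesic equations (sec. V);
3. an explicit bound on the memory, valid for all times, eqn. (6.2).

The closest mathematical work is Krein's stability theory [14, 15]; see also [16–18] for related integral criteria and spectral estimates. The variables (2.3) below belong to that theory. Boundedness alone follows from one of Krein's tests, as explained in sec. III, and we do not claim it as new. To our knowledge, results 1–3 are new.

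## II. Paul Traps with arbitrary waveform

Let us choose the time $U$ so that the drive has period $\pi$. A prime denotes $d/dU$, and $\langle\,\cdot\,\rangle$ is the average over a period. An ion in a planar quadrupole trap obeys

$$
X''=K(U)X,\qquad K=K_0+W',\qquad W=\begin{pmatrix}w_1&w_2\\ w_2&-w_1\end{pmatrix},\qquad \langle W\rangle=0. \tag{2.1}
$$

The constant symmetric matrix $K_0$ describes the static field. The function $w=w_1+iw_2$ is $\pi$-periodic, continuously differentiable and not identically zero. We measure the strength of the drive by

$$
\kappa=\langle|w|^2\rangle^{1/2},\qquad \eta=2\kappa. \tag{2.2}
$$

Paul's sinusoidal drive is $w=q\sin2U$, for which $\eta=\sqrt2\,q$. The identity $W^2=|w|^2\,\mathbb 1$ will be used throughout.

For $K_0=0$, setting $\Pi=X'-WX$ turns (2.1) into

$$
X'=\Pi+WX,\qquad \Pi'=-WX', \tag{2.3}
$$

with Hamiltonian $\frac12|\Pi+WX|^2$. Averaging its coefficients gives

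$$
\mathcal E=\tfrac12\left(|\Pi|^2+\kappa^2|X|^2\right). \tag{2.4}
$$

This is Dehmelt's pseudopotential approximation [19]: under a weak drive the ion oscillates slowly, with "secular" frequency close to $\kappa$. Below we replace this approximation by exact inequalities.

## III. Periodic gravitational waves

The Eisenhart lift [20] of (2.1) is the plane wave

$$
ds^2=dX^2+2\,dU\,dV+K_{ij}(U)X^iX^j\,dU^2. \tag{3.1}
$$

Every geodesic along which $U$ varies projects to a solution of (2.1). We say that the wave *traps* if all these solutions are bounded. Until sec. VII we take

$$
K_0=-a\,\mathbb 1,\qquad a\ge0. \tag{3.2}
$$

For $a=0$ this is the general periodic vacuum wave whose polarization amplitudes, $\mathcal A_++i\mathcal A_\times=2w'$, have zero mean. A positive $a$ adds constant null radiation or, for a trap, an isotropic restoring force.

We call a primitive $h$ of $2w$ the *strain*, and $\eta^2=\langle|h'|^2\rangle$ the *flux*. For weak waves $h$ is the usual $h_++ih_\times$, and $\eta^2$ is proportional to Isaacson's energy flux [21]. No weak-field approximation will be made.

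With $z=X^++iX^-$, eqn. (2.1) reads $z''=w'\bar z-az$. The CPP wave has $w'=\eta e^{2iU}$, so that $\eta=A_0/2$. In the rotating frame $z=e^{iU}(Y^++iY^-)$ its equations have constant coefficients [5, 11],

$$
(Y^\pm)''\mp2(Y^\mp)'-(1-a\pm\eta)Y^\pm=0. \tag{3.3}
$$

Their frequencies $\Omega_\pm$ solve

$$
\big[(1-\Omega)^2-a\big]\big[(1+\Omega)^2-a\big]=\eta^2,\qquad\text{i.e.}\qquad \Omega_\pm^2=1+a\pm\sqrt{4a+\eta^2}. \tag{3.4}
$$

The CPP wave therefore traps when $a+\eta<1$, with Floquet multipliers $-e^{\pm i\pi\Omega_+}$ and $-e^{\pm i\pi\Omega_-}$. For $a+\eta=1$ it has the escaping solution $Y^+=1$, $Y^-=-\eta U$.

A *Kepler wave* is one whose strain, for a suitable integration constant, runs once per period around an ellipse with a focus at $h=0$, following Kepler's area law. Circular orbits give the CPP waves. We call a wave *extremal* if it is a Kepler wave when $a=0$, or a CPP wave when $a>0$.

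**Theorem.** *Let $a\ge0$ and $a+\eta<1$. Whatever the waveform and polarization, (2.1)–(3.2) has a basis of complex solutions $X_1,X_2,\bar X_1,\bar X_2$ with $X_j(U+\pi)=e^{i\pi\beta_j}X_j(U)$, whose secular frequencies satisfy*

$$
\boxed{\;\Omega_+-1\ \le\ \beta_1\ \le\ \beta_2\ \le\ 1-\Omega_-\;} \tag{3.5}
$$

*Extremal waves attain both bounds, and no other wave attains either. If $a+\eta=1$, a wave traps if and only if it is not extremal.*

In vacuum, (3.5) reads

$$
\sqrt{1+\eta}-1\ \le\ \beta_j\ \le\ 1-\sqrt{1-\eta}. \tag{3.6}
$$

The proof is given in secs. IV and V. We first note some consequences.

- **The condition $A_0<2$ of [5] is universal.** Let $a=0$ and $A^2=\langle\mathcal A_+^2+\mathcal A_\times^2\rangle$. Parseval's identity gives $\eta\le A/2$. Equality requires that $w$ contain only $e^{\pm2iU}$, so that $|w|$ has period $\pi/2$. For a Kepler wave this means equal speeds at pericentre and apocentre, hence a circular orbit. Thus *every such wave with $0<A\le2$ traps, with the sole exception of the CPP wave with $A_0=2$.*

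- **Every value in (3.5) occurs.** Deform the CPP wave into the LPP wave through $w\propto\sin2U-it\cos2U$, $1\ge t\ge0$, at fixed $\eta$. The $\beta_j$ vary continuously, starting from the two ends of the interval. They meet at $t=0$, where $U\to U+\pi/2$ interchanges the two Mathieu equations.

- **The error of Dehmelt's formula is bounded optimally.** The two sides of (3.6) are $\kappa\mp\kappa^2/2+O(\kappa^3)$.

Let us compare with Krein's test [14, 15]. It asserts stability for a non-negative periodic Hamiltonian matrix with positive definite mean, provided its largest eigenvalue integrates over a period to less than $\pi$. For (2.3), in the variables $(\sqrt\kappa\,X,\Pi/\sqrt\kappa)$, that integral is $\pi\eta$. The test thus gives boundedness for $\eta<1$. However, the smallest eigenvalue vanishes identically, and comparison with the extreme eigenvalues yields only $0\le\beta_j\le\eta$. Our proof does not use this test.

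## IV. Sturm-Liouville problem & chiral decomposition

Let $\mathcal H_x$ be the space of locally $H^1$ functions with values in $\mathbb C^2$ such that $X(U+\pi)=e^{i\pi x}X(U)$. With all integrals taken over one period, put

$$
E[X]=\int|X'|^2dU,\qquad G[X]=-\int X^\dagger W'X\,dU=2\,\mathrm{Re}\int X^\dagger WX'\,dU. \tag{4.1}
$$

The Sturm-Liouville operator $-d^2/dU^2+K$ has the quadratic form

$$
Q[X]=E[X]-G[X]+\int X^\dagger K_0X\,dU. \tag{4.2}
$$

Its eigenvalues $\varepsilon_1(x)\le\varepsilon_2(x)\le\dots$ on $\mathcal H_x$ depend continuously on $x$. An eigenfunction with eigenvalue zero is a solution of (2.1) with multiplier $e^{i\pi x}$.

We shall use the following standard count, cf. [14, 22].

**Counting argument.** Let $0\le x_1<x_2\le1$. Suppose that $Q\le0$ on a two-dimensional subspace of $\mathcal H_{x_1}$, and that $Q\ge0$ on all of $\mathcal H_{x_2}$. By the min-max principle, $\varepsilon_2(x_1)\le0\le\varepsilon_1(x_2)$. Each of $\varepsilon_1,\varepsilon_2$ therefore has a zero in $[x_1,x_2]$. An endpoint is excluded if the corresponding inequality is strict for $X\ne0$.

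This yields two independent solutions, since coinciding zeros mean a double eigenvalue. If the zeros lie in $(0,1)$, the multipliers lie on the open upper half of the unit circle. The complex conjugate solutions then complete a basis, and the wave traps.

### A. Chiral decomposition for an arbitrary profile

The chiral decomposition [23] used in [5] splits a system with constant coefficients into two oscillators turning in opposite directions. A similar splitting holds for the form $G$ with any profile, provided the time is suitably redefined. Put

$$
d\sigma=\rho\,dU,\qquad \rho=\frac{\kappa^2+|w|^2}{2\kappa^2}, \tag{4.3}
$$

and denote $d/d\sigma$ by a dot. Since $\langle\rho\rangle=1$, the period in $\sigma$ is again $\pi$.

Let $0<x\le1$, and let $X\in\mathcal H_x$ be arbitrary. Because $e^{i\pi x}\neq1$, there is a unique $\Pi\in\mathcal H_x$ with $\Pi'=-WX'$. Define

$$
Z_\pm=\frac1{\sqrt2}\Big(X\mp\frac i\kappa\Pi\Big),\qquad\text{so that}\qquad Z_\pm'=\frac{\kappa\pm iW}{\sqrt2\,\kappa}\,X'. \tag{4.4}
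$$

Then $|Z_\pm'|^2=\rho|X'|^2$, whence $\int|\dot Z_\pm|^2d\sigma=E$. Moreover $\dot Z_-=C\dot Z_+$, where

$$
C=\frac{\kappa-iW}{\kappa+iW}=\frac{\kappa^2-|w|^2-2i\kappa W}{\kappa^2+|w|^2},\qquad \int C\,d\sigma=0. \tag{4.5}
$$

The mean of $C$ vanishes because $\langle|w|^2\rangle=\kappa^2$ and $\langle W\rangle=0$. Finally, integration by parts gives

$$
\int\big(Z_+^\dagger Z_+'-Z_-^\dagger Z_-'\big)dU=\frac i\kappa\int\big(\Pi^\dagger X'-X^\dagger\Pi'\big)dU=\frac i\kappa\,G.
$$

Expanding $\dot Z_\pm=\pi^{-1/2}\sum_m c_m^\pm e^{i(x+2m)\sigma}$, we obtain

$$
\boxed{\;E=\sum_m|c_m^+|^2=\sum_m|c_m^-|^2,\qquad G=\kappa\sum_m\frac{|c_m^+|^2-|c_m^-|^2}{x+2m}\;} \tag{4.6}
$$

The weight $1/(x+2m)$ is largest at $m=0$ and smallest at $m=-1$. Therefore

$$
|G|\le\kappa\Big(\frac1x+\frac1{2-x}\Big)E=\frac{\eta\,E}{x(2-x)}\qquad\text{on }\mathcal H_x. \tag{4.7}
$$

For an inequality in the other direction, let $\mathcal T_x\subset\mathcal H_x$ be the two-dimensional space defined by

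$$
X'=(\kappa-iW)\,e^{ix\sigma}c,\qquad c\in\mathbb C^2.
$$

On it, $\dot Z_+$ is a constant multiple of $e^{ix\sigma}c$. Hence $c_m^+=0$ for $m\neq0$, while $c_0^-=0$ by (4.5). The largest weight with $m\ne0$ is $1/(x+2)$, so that

$$
G\ge\kappa\Big(\frac1x-\frac1{2+x}\Big)E=\frac{\eta\,E}{x(2+x)}\qquad\text{on }\mathcal T_x. \tag{4.8}
$$

If $G$ equals the right side of (4.7) or (4.8) for some $X\neq0$, then only $c_0^+$ survives, together with $c_{-1}^-$ or $c_1^-$ respectively. Equality thus requires

$$
|\dot Z_+|=\text{const},\qquad C(\sigma)\,c=e^{\mp2i\sigma}\,\tilde c\quad\text{for constant vectors }c,\tilde c\ne0. \tag{4.9}
$$

### B. The frequency bounds

Let $a+\eta\le1$, and put $x_1=\Omega_+-1$, $x_2=1-\Omega_-$. By (3.4), both numbers exceed $\sqrt a$. Also $x_1<x_2\le1$, because

$$
(\Omega_++\Omega_-)^2=2(1+a)+2\sqrt{(1-a)^2-\eta^2}<4.
$$

To accommodate $a$, we use the fact that $G$ is unchanged when $X$ is multiplied by a $U$-dependent phase. Below, upper signs refer to $x=x_1$ and lower signs to $x=x_2$. Set

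$$
r=\sqrt{x^2-a},\qquad s=\sqrt{(2\pm x)^2-a},\qquad \gamma=\frac{s\mp r}2,\qquad y=\frac r\gamma.
$$

Then $rs=\eta$ by (3.4), and $2\pm y=s/\gamma$. Consequently

$$
\frac{\eta}{y(2\pm y)}=\gamma^2. \tag{4.10}
$$

At $x_1$ we have $\gamma=(2+2x)/(r+s)\ge1$, and at $x_2$ we have $\gamma\le1$. In both cases $0<y\le1$, and $\gamma=1$ only if $a=0$. Next,

$$
(x+2m)^2-a=\gamma^2(y+2m)^2+4(1-\gamma^2)\,m(m\mp1),
$$

since these quadratics in $m$ have the same leading coefficient and agree at $m=0$ and $m=\pm1$. Write $X=\pi^{-1/2}\sum_m\xi_me^{i(x+2m)U}$ and $\tilde X=e^{i(y-x)U}X\in\mathcal H_y$. Then

$$
Q[X]=\Big(\gamma^2E[\tilde X]-G[\tilde X]\Big)+4(1-\gamma^2)\sum_m m(m\mp1)\,|\xi_m|^2. \tag{4.11}
$$

At $x_2$ both terms are non-negative for every $X$, by (4.7) and (4.10). At $x_1$ both are non-positive for $\tilde X\in\mathcal T_y$, by (4.8) and (4.10). The counting argument now proves (3.5).

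Unless (4.11) vanishes for one of these $X\ne0$, both endpoints are excluded. In that case the wave traps even when $a+\eta=1$, where $x_2=1$. It remains to determine when (4.11) can vanish.

## V. Kepler waves and Celestial Mechanics

### A. The extremal profiles

The two terms of (4.11) have the same sign, so their sum vanishes only if each does. Vanishing of the first gives (4.9). Write

$$
C=n_0-i\begin{pmatrix}n_1&n_2\\ n_2&-n_1\end{pmatrix},\qquad w=\kappa\,\frac{n_1+in_2}{1+n_0},\qquad \frac{dU}{d\sigma}=1+n_0>0.
$$

The unit vector $\mathbf n=(n_0,n_1,n_2)$ is the stereographic image of $w$, as in the treatment of the Kepler problem by Fock and Moser [24].

For fixed $c\ne0$, the real-linear map $\mathbf n\mapsto Cc$ on $\mathbb R^3$ is injective, because $|Cc|=|\mathbf n|\,|c|$. Hence (4.9) implies

$$
\mathbf n(\sigma)=\mathbf n(0)\cos2\sigma+\mathbf n(\pi/4)\sin2\sigma.
$$

Since $|\mathbf n|=1$, this is uniform motion on a great circle. After shifting the origin of time and rotating or reflecting the transverse plane, we have

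$$
n_0=-e\cos2\sigma,\qquad n_1+in_2=\sin2\sigma-i\sqrt{1-e^2}\cos2\sigma,\qquad 0\le e<1.
$$

Integrating $dU=(1+n_0)\,d\sigma$ and $dh=\eta\,(n_1+in_2)\,d\sigma$ gives

$$
\boxed{\;2U=2\sigma-e\sin2\sigma,\qquad h=-\frac\eta2\Big(\cos2\sigma-e+i\sqrt{1-e^2}\,\sin2\sigma\Big)\;} \tag{5.1}
$$

The first relation is Kepler's equation. *The strain follows a Kepler orbit with eccentricity $e$, semi-major axis $\eta/2$ and eccentric anomaly $2\sigma$.*

When $a>0$, vanishing of the second term of (4.11) also requires that $\tilde X$ contain at most two adjacent harmonics in $U$. Now $|\tilde X'|^2=\rho\,|\dot Z_+|^2$ with $|\dot Z_+|$ constant, so $\rho=1+b\cos(2U+\phi)$. Its maximum and minimum add up to $2$. By (5.1) they add up to $2/(1-e^2)$. Hence $e=0$ and the wave is CPP, for which sec. III gives the converse.

### B. Exact solution

Let $a=0$, and consider (5.1) for any $\eta=2\kappa>0$. Introduce Levi-Civita's square root of the orbit,

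$$
\zeta=\sqrt{1-e}\,\cos\sigma+i\sqrt{1+e}\,\sin\sigma,\qquad \ddot\zeta=-\zeta,\qquad |\zeta|^2+|\dot\zeta|^2=2.
$$

In these terms

$$
dU=|\zeta|^2d\sigma,\qquad h=-\kappa\zeta^2,\qquad w=-\kappa\,\dot\zeta/\bar\zeta,\qquad w'=\eta\,\zeta^2/|\zeta|^6.
$$

In particular $\langle|w|^2\rangle=\kappa^2\pi^{-1}\int|\dot\zeta|^2d\sigma=\kappa^2$, consistently with (2.2).

With $p=\Pi^++i\Pi^-$, the geodesic equations (2.3) read $z'=p+w\bar z$, $p'=-w\bar z'$. They are solved by the Darboux-type substitution

$$
\boxed{\;z=\zeta\dot\chi-\dot\zeta\chi,\qquad p=\kappa\big(\zeta\bar\chi+\dot\zeta\,\dot{\bar\chi}\big),\qquad \ddot\chi+\chi=\eta\,\bar\chi\;} \tag{5.2}
$$

Indeed, $\dot z=\eta\zeta\bar\chi$ and $\dot p=\kappa\eta\dot\zeta\chi=-w\dot{\bar z}$, while

$$
p+w\bar z=\kappa\big(|\zeta|^2+|\dot\zeta|^2\big)\bar\chi/\bar\zeta=z'.
$$

Cross terms cancel in the energy (2.4), leaving

$$
\mathcal E=\kappa^2\big(|\chi|^2+|\dot\chi|^2\big). \tag{5.3}
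$$

The map $(\chi,\dot\chi)\mapsto(z,p)$ is therefore invertible, and (5.2) is the general solution.

The real and imaginary parts of $\chi$ are harmonic oscillators with squared frequencies $1-\eta$ and $1+\eta$. Since $\zeta(\sigma+\pi)=-\zeta(\sigma)$, the multipliers are

$$
-e^{\pm i\pi\sqrt{1+\eta}},\qquad -e^{\pm i\pi\sqrt{1-\eta}}.
$$

*They do not depend on the eccentricity.* For $\eta<1$ both bounds in (3.6) are attained. For $\eta=1$ the solution $\chi=\sigma$ escapes, and for $\eta>1$ there is exponential escape. This completes the proof of the Theorem. ∎

The CPP solution of [5] is the member $e=0$ of this family. For $e\neq0$ the amplitude $|w'|$ varies, so no rotating frame makes the profile constant.

## VI. Memory effect for wave trains

Let $a=0$ and $\eta<1$, with arbitrary profile. Since $-1$ is not a multiplier, every real solution can be written as $X(U)=\frac12\big(S(U)+S(U+\pi)\big)$, where $S$ is another real solution. Let $\Pi_S=S'-WS$. The Wronskian

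$$
I=\Pi_S(U)\cdot S(U+\pi)-S(U)\cdot\Pi_S(U+\pi)
$$

is constant. We now compare it with the energy $\mathcal E$ of $X$.

Fix $U_0$ and work in the real space $L^2([U_0,U_0+\pi];\mathbb R^2)$. Let $D^{-1}$ be the antisymmetric operator which takes a function to its primitive with opposite end values. By (2.3), $v=S'$ satisfies

$$
S=X(U_0)+D^{-1}v,\qquad \Pi_S=\Pi(U_0)-D^{-1}Wv.
$$

Inserting these into $v=\Pi_S+WS$ gives

$$
(1-\mathcal G)v=u,\qquad \mathcal G=WD^{-1}-D^{-1}W,\qquad u(U)=\Pi(U_0)+W(U)X(U_0). \tag{6.1}
$$

The operator $\mathcal G$ is symmetric, and $(f,\mathcal Gf)=G[D^{-1}f]$. Hence $\|\mathcal G\|\le\eta$, by (4.7) at $x=1$. Denoting increments over the interval by $\Delta$, we have

$$
I=\Pi(U_0)\cdot\Delta S-X(U_0)\cdot\Delta\Pi_S=(u,v)=\big(u,(1-\mathcal G)^{-1}u\big).
$$

Since $\|u\|^2=2\pi\mathcal E(U_0)$, it follows that $(1-\eta)I\le2\pi\mathcal E(U_0)\le(1+\eta)I$. But $U_0$ was arbitrary. For any two times, however far apart, we conclude that

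$$
\boxed{\;\mathcal E(U_f)\le\frac{1+\eta}{1-\eta}\;\mathcal E(U_i)\;} \tag{6.2}
$$

The constant is optimal to within the factor $1+\eta<2$. Indeed, by (5.3), the solution $\chi=\cos(\sqrt{1-\eta}\,\sigma)$ in a Kepler wave reaches the ratio $1/(1-\eta)$.

Now cut a sandwich wave out of the periodic one, by setting $K=0$ outside $[U_i,U_f]$. A particle at rest at $X_0$ before the wave has $\mathcal E(U_i)=\kappa^2\rho(U_i)|X_0|^2$. We also have $\kappa^2|X|^2\le2\mathcal E$ and, by the Cauchy–Schwarz inequality, $|X'|^2\le4\rho\,\mathcal E$. Therefore

$$
|X(U_f)|^2\le2\,\frac{1+\eta}{1-\eta}\,\rho(U_i)\,|X_0|^2,\qquad |X'(U_f)|^2\le\eta^2\,\frac{1+\eta}{1-\eta}\,\rho(U_i)\rho(U_f)\,|X_0|^2. \tag{6.3}
$$

Since $\rho$ is periodic, *the exit position and the velocity memory are bounded independently of the number of cycles.*

## VII. Ion Traps in 3D

### A. Linear Paul Trap with static voltages

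In a linear trap the axial motion is harmonic and decouples, while the static voltages contribute a general $K_0$ to the radial equation (2.1). Suppose its eigenvalues lie in $[-a,\delta]$, with $a,\delta\ge0$. This also covers vacuum waves with non-zero mean.

On $\mathcal H_1$ we have $\int|X|^2dU\le E$, so (4.7) gives $Q\ge(1-\eta-a)E$.

For $\mathcal H_0$, let $F$ be a symmetric traceless primitive of $W$. In the operator norm it traces a closed curve of length $\int|w|\,dU\le\pi\kappa$. Place the origin midway between two points which bisect that length. Then $\|F\|\le f=\pi\kappa/4$. For $X=(1+\tau F)c$ with $|c|=1$ and $\tau>0$,

$$
Q/\pi\le\tau^2\kappa^2-2\tau\kappa^2(1-\tau f)+\delta(1+\tau f)^2.
$$

At $\tau=1/(1+3f)$ the right side equals $\tau^2(1+4f)\big[\delta(1+4f)-\kappa^2\big]$. By the counting argument, *every waveform traps provided that*

$$
a+\eta<1\qquad\text{and}\qquad \delta<\frac{\kappa^2}{1+\pi\kappa}. \tag{7.1}
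$$

For a weak sinusoidal drive, the second condition reproduces the familiar Mathieu boundary $\delta\simeq q^2/2$.

### B. Modulated Penning Trap

Take a Penning Trap with cyclotron frequency $\omega_c=2$ and axial frequency $\omega_z>0$. Add a continuous radial quadrupole $q(U)=\sum_kq_ke^{ik\nu U}$, with $\nu\ge2\omega_c$. The radial coordinate $\Upsilon=Y^++iY^-$ obeys

$$
\Upsilon''+2i\Upsilon'-\tfrac12\omega_z^2\,\Upsilon=q(U)\,\bar\Upsilon. \tag{7.2}
$$

The modified trap of [5] has constant $q=\omega_z^2A_0/4$. Setting $z=e^{iU}\Upsilon$ gives $z''=w'\bar z-az$, where

$$
a=1-\frac{\omega_z^2}2,\qquad w=\sum_k\frac{q_k\,e^{i(2+k\nu)U}}{i(2+k\nu)},\qquad \eta^2=\sum_k\frac{|q_k|^2}{(1+k\nu/2)^2}.
$$

This profile need not be periodic. It satisfies $W(U+T)=RW(U)R^{-1}$, where $R$ is the rotation by $T=2\pi/\nu\le\pi/2$. We assume $a\ge0$ and $a+\eta<1$, and take integrals and averages over $[0,T]$.

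Let $R\epsilon_\pm=e^{\pm iT}\epsilon_\pm$, and replace $\mathcal H_x$ by the two spaces

$$
\mathcal H_x^\pm:\qquad X(U+T)=e^{i(x\mp1)T}R\,X(U).
$$

In either time, $U$ or $\sigma$, their Fourier frequencies are $x+\nu\mathbb Z$ along $\epsilon_\pm$ and $x\mp2+\nu\mathbb Z$ along $\epsilon_\mp$. All have the form $x+2m$ with $m$ real. Exactly one mode, along $\epsilon_\pm$, has $m=0$, and all the others have $|m|\ge1$.

Consequently (4.6), (4.7) and the signs in (4.11) are unchanged. Inequality (4.8) holds for $c=\epsilon_\pm$, since $\epsilon_\pm^\dagger W\epsilon_\pm=0$ gives $\int\epsilon_\pm^\dagger C\epsilon_\pm\,d\sigma=0$. The lowest eigenvalue on $\mathcal H_x^\pm$ therefore vanishes at some $x=\beta_\pm$ in the interval (3.5).

The multipliers of (7.2) are then $e^{\pm i(1-\beta_+)T}$ and $e^{\pm i(1+\beta_-)T}$. They are distinct, because $0<(1-\beta_+)T<(1+\beta_-)T<\pi$. We conclude that

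$$
\boxed{\;0<\eta<\tfrac12\omega_z^2\le1\ \Longrightarrow\ \text{the ion is trapped, and}\quad \Omega_+-1\le\beta_\pm\le1-\Omega_-\;} \tag{7.3}
$$

By (3.3), a constant $q$ attains both frequency bounds and ceases to trap at $\eta=\omega_z^2/2$.

### C. Paul Trap in 3D and waves in higher dimensions

Let $K=W'$, where $W$ is now an $n\times n$ symmetric traceless periodic matrix of zero mean. Then (3.1) is a vacuum wave in $n+2$ dimensions, and $n=3$ describes a 3D Paul Trap. We assume that $\langle W^2\rangle$ is positive definite, since otherwise some direction feels no force.

Replace $|w|$ by $\|W\|$ in (2.2) and (4.3). The formula for $G$ in (4.6) still holds, now with $\sum|c_m^\pm|^2\le E$. Thus (4.7) survives, and $Q\ge(1-\eta)E$ on $\mathcal H_1$. On $\mathcal H_0$, the functions $(1+\tau F)c$ give

$$
Q=-2\pi\tau\,c^\dagger\langle W^2\rangle c+O(\tau^2),
$$

which is negative on an $n$-dimensional space for small $\tau>0$. Counting $n$ eigenvalues instead of two, we find trapping for $\eta<1$, in agreement with Krein's test. Tracelessness implies $\|W\|^2\le\frac{n-1}n\,\mathrm{tr}\,W^2$, so the wave traps whenever

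$$
\langle\mathrm{tr}\,W^2\rangle<\frac n{4(n-1)}. \tag{7.4}
$$

The Kepler waves show that *this constant is optimal for every $n\ge2$*. Take the collision orbit $e=1$, for which $w=\kappa\cot\sigma$ is square-integrable in $U$, and put

$$
W=\kappa\cot\sigma\ \mathrm{diag}\Big(\frac1{n-1},\dots,\frac1{n-1},-1\Big).
$$

Then $\langle\mathrm{tr}\,W^2\rangle$ is $\eta^2$ times the right side of (7.4). The last component of (2.3) is solved by (5.2) with real $\chi$, and has the multiplier $-e^{\pi\sqrt{\eta-1}}$ for every $\eta>1$.

The coefficients $W$ and $W^2$ of (2.3) depend continuously, in $L^1$, on $W\in L^2$. Hence so does the monodromy matrix, and the instability persists for nearby smooth profiles. For $n=3$ the optimal constant is $3/8$, approached in Paul's axially symmetric geometry.

## VIII. Conclusion

The CPP wave solved in [5] is extremal. Among periodic vacuum waves of zero mean with given period and flux $\eta^2<1$, none has a slower or a faster secular motion, and none loses its particles at a lower flux. It shares these properties with the Kepler waves and with no others. Below the threshold, the pseudopotential energy stays within a fixed factor of its initial value, which limits the memory of arbitrarily long wave trains.

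These bounds are optimal among those which depend on the flux alone. A particular waveform may trap well beyond $\eta=1$: the Theorem guarantees $q\le1/\sqrt2$ for the sinusoidal Paul Trap, whose known limit is $q\simeq0.908$ [13]. We have not determined the best constants in (6.2) and in the second condition of (7.1). Optimal bounds for $a<0$ also remain open. That range includes the Lagrange points discussed in [5], which correspond to $a=-1/2$ in (3.3).
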